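\documentclass[11pt, letterpaper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Hardy number of comb domains: a short proof]{A short proof of Karafyllia's criterion for the Hardy number of comb domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hardy number of a simply connected domain measures which Hardy spaces contain its Riemann mapping. Karafyllia showed that, for a comb domain whose rays start at a fixed height, this number is infinite exactly when the product of the first $n$ gaps between the rays outgrows every power of their sum. We give a short and elementary proof of this theorem. One implication comes from Harnack's inequality in a disk, and the other from the maximum principle and a telescoping sum. No hyperbolic geometry or Brownian motion is involved. The same argument recovers the quantitative estimates of the original proof and applies directly to two-sided combs.
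\end{abstract}

\maketitle

\section{Introduction}\label{int}

How fast a conformal mapping of the unit disk $\mathbb{D}$ grows is determined by the shape of its image, and Hardy spaces provide a natural scale for measuring this growth. For $p>0$, a holomorphic function $f$ on $\mathbb{D}$ lies in $H^p(\mathbb{D})$ when
\[\sup_{0<r<1}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta<+\infty.\]
These spaces decrease as $p$ increases. Following Hansen \cite{Han}, one attaches to a simply connected domain $D\ne\mathbb{C}$, with Riemann mapping $f$, its Hardy number
\[{\rm h}(D)=\sup\{p>0: f\in H^p(\mathbb{D})\},\]
which depends only on $D$.

Several general descriptions of ${\rm h}(D)$ are available. Ess\'en \cite{Ess} and Kim and Sugawa \cite{Kim} used harmonic measure. Burkholder \cite{Bur} identified ${\rm h}(D)/2$ as the critical exponent for the moments of the exit time of Brownian motion from $D$. Karafyllia \cite{Kar} expressed ${\rm h}(D)$ through the hyperbolic distance from a base point to large circles, and recently used this formula to compare ${\rm h}(D)$ with the Hardy numbers of blow-down limits \cite{KarBlow}.

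A comb domain is obtained by removing from the plane a sequence of pairs of vertical rays, symmetric about the real axis. Boudabra and Markowsky \cite{Bou} found a sufficient condition for a given moment of the exit time from a comb to be finite. Karafyllia then characterized the combs with infinite Hardy number when the rays start at a fixed height \cite{KarComb}, and determined the range of the Hardy number on general combs \cite{KarRange}.

The setting of \cite{KarComb} is as follows. Let $0=x_0<x_1<x_2<\cdots$, put $\alpha_n=x_n-x_{n-1}$, and assume that $\inf_{n\ge1}\alpha_n>1$. Define
\begin{equation}\label{des}
C=\{z:\re z>-x_1\}\setminus\bigcup_{n\ge0}\{x_n+iy:|y|\ge1\}.
\end{equation}
The purpose of this note is to give a simple proof of the main theorem of that paper.

\begin{theorem}[Karafyllia]\label{main}
The domain \eqref{des} satisfies ${\rm h}(C)=+\infty$ if and only if
\begin{equation}\label{cond}
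\lim_{n\to+\infty}\frac{\sum_{j=1}^n\log\alpha_j}{\log x_n}=+\infty.
\end{equation}
\end{theorem}

Since $x_n=\alpha_1+\dots+\alpha_n$, this is a condition on the gaps alone.

The only earlier proof that we know is the original one. It starts from the formula of \cite{Kar} and compares the hyperbolic distance with the quasi-hyperbolic distance. Its harder half is the sufficiency of \eqref{cond}. A large circle meets $C$ in many arcs, and the arc hyperbolically closest to the origin might lie high up between two rays. This leads to a case analysis along subsequences.

We avoid the vertical direction altogether by estimating only the real part of the Riemann mapping. This is enough by an inequality of M.~Riesz, which has a proof of a few lines for the exponents that we need. The real part is then controlled by the recursion
\[M_{n-1}\le x_n^p+M_n/\alpha_n\]
for the maxima of a harmonic function on the openings between the rays, and this recursion is one application of the maximum principle. For the necessity of \eqref{cond} we apply Harnack's inequality in the disk whose boundary passes through the tips of four neighboring rays.

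The ingredients have precedents. Following the passage through successive openings is the idea behind \cite{Bou}, where each passage of a Brownian path costs a fixed factor smaller than $1$; here the $n$-th opening costs $1/\alpha_n$. Riesz's theorem was used to control a domain through the real part of its Riemann mapping in work on the conformal Skorokhod embedding \cite{BouGross}. Our Harnack estimate is the counterpart, for harmonic functions, of the quasi-hyperbolic estimate along the real axis in \cite[Lemma 3.1]{KarComb}.

Nothing quantitative is lost in the simplification. The lower bound below is \cite[Lemma 3.2]{KarComb}, and the upper bound is \cite[Lemma 3.1]{KarComb} with an additive constant $4$ removed.

\begin{theorem}\label{bounds}
With $\varphi=(1+\sqrt5)/2$, the domain \eqref{des} satisfies
\[\liminf_{n\to+\infty}\frac{\sum_{j=1}^n\log\alpha_j}{\log x_n}-1\le{\rm h}(C)\le4\liminf_{n\to+\infty}\frac{\sum_{j=1}^n\log(\varphi\alpha_j)}{\log x_n}.\]
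\end{theorem}

In \cite{KarComb}, two-sided combs are reduced to the form \eqref{des} by means of a probabilistic gluing result from \cite{Bou}. Our argument treats them without this step.

\begin{theorem}\label{two}
Let $\{x_n\}_{n\in\mathbb{Z}}$ satisfy $x_0=0$ and $\inf_{n\in\mathbb{Z}}\alpha_n>0$, where $\alpha_n=x_n-x_{n-1}$. Let $0<c\le c_n\le c'<+\infty$ for all $n\in\mathbb{Z}$, and set
\[D=\mathbb{C}\setminus\bigcup_{n\in\mathbb{Z}}\{x_n+iy:|y|\ge c_n\}.\]
Then ${\rm h}(D)=+\infty$ if and only if
\begin{equation}\label{cond2}
\lim_{n\to+\infty}\frac{\sum_{j=1}^n\log(1+\alpha_j)}{\log x_n}=\lim_{n\to+\infty}\frac{\sum_{j=1}^n\log(1+\alpha_{1-j})}{\log|x_{-n}|}=+\infty.
\end{equation}
\end{theorem}

\begin{remark}
In view of \cite{Bur}, conditions \eqref{cond} and \eqref{cond2} also say that the Brownian exit times from $C$ and $D$, respectively, have finite moments of all orders.
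\end{remark}

Section \ref{pre} collects the textbook facts that we use. Section \ref{condition} contains the whole proof of Theorem \ref{main}, and Section \ref{proofs} derives Theorems \ref{bounds} and \ref{two}.

\section{Preliminary results}\label{pre}

\subsection{Harmonic majorants and Harnack's inequality}\label{maj}

If $f\in H^p(\mathbb{D})$, then $|f|^p$ has a harmonic majorant on $\mathbb{D}$ \cite[Theorem 2.12]{Dur}. When $f$ maps $\mathbb{D}$ conformally onto $D$, composition with $f^{-1}$ gives a harmonic function $U$ on $D$ with $U(z)\ge|z|^p$.

Harnack's inequality \cite[Theorem 1.3.1]{Ran} states that if $U\ge0$ is harmonic in the disk of center $m$ and radius $R$, and $|z-m|=a<R$, then
\[\frac{R-a}{R+a}\,U(m)\le U(z)\le\frac{R+a}{R-a}\,U(m).\]

\subsection{Harmonic measure of a segment}

Let $\xi\in\mathbb{R}$ and $b>0$. The harmonic measure of the segment $\{\xi+it:|t|<b\}$ in the half-plane $\{\re z<\xi\}$ is the Poisson integral
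\[\omega(x+iy)=\frac1\pi\int_{-b}^{b}\frac{\xi-x}{(\xi-x)^2+(y-t)^2}\,dt.\]
It is positive and harmonic in the half-plane, and it extends continuously to the open segment with the value $1$. On each vertical line it is largest at $y=0$, so
\begin{equation}\label{hm}
\omega(x+iy)\le\frac2\pi\arctan\frac{b}{\xi-x}\le\frac{b}{\xi-x}.
\end{equation}

\subsection{The inequality of M. Riesz}

For $1<p<+\infty$ there is a constant $A_p$ such that
\begin{equation}\label{riesz}
\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\le A_p\int_0^{2\pi}|\re f(re^{i\theta})|^p\,d\theta
\end{equation}
whenever $f$ is holomorphic on $\mathbb{D}$, $f(0)=0$ and $0<r<1$ \cite[Theorem 4.1]{Dur}.

Theorem \ref{main} requires only the exponents $p=2,6,10,\dots$, and for these we include a proof, following the method of Calder\'on \cite{Cal}. The function $|w|^p+2\re(w^p)$ equals $-1$ at $w=\pm i$, so it is negative near these two points. On the rest of the unit circle $|\re w|$ is bounded away from $0$. By homogeneity, there is therefore an $A_p$ with
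\[|w|^p+2\re(w^p)\le A_p|\re w|^p\qquad(w\in\mathbb{C}).\]
Put $w=f(re^{i\theta})$ and integrate. The mean of $f^p$ is $f(0)^p=0$, and \eqref{riesz} follows.

\section{A necessary and sufficient condition}\label{condition}

In this section $f$ is a Riemann mapping of $\mathbb{D}$ onto the domain \eqref{des} with $f(0)=0$, and
\[P_0=1,\qquad P_n=\alpha_1\alpha_2\cdots\alpha_n.\]
We prove one lemma for each direction of the theorem.

\begin{lemma}\label{upper}
If $f\in H^p(\mathbb{D})$, then there is a constant $K$ such that
\[x_n^p\le K\prod_{j=1}^n(1+\alpha_j)^4\qquad(n\ge1).\]
\end{lemma}

\begin{proof}
Let $U$ be a harmonic majorant of $|z|^p$ on $C$. Fix $n\ge1$, let $m$ be the midpoint of $[x_{n-1},x_n]$, and put $a=\alpha_n/2$ and $R=\sqrt{a^2+1}$. Every point of the removed rays is at horizontal distance at least $a$ and at vertical distance at least $1$ from $m$. Also $m+x_1>a+1>R$. So the open disk of center $m$ and radius $R$ lies in $C$. Using Harnack's inequality twice, together with $R^2-a^2=1$, we get
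\begin{equation}\label{step}
U(x_n)\le\left(\frac{R+a}{R-a}\right)^2U(x_{n-1})=(R+a)^4\,U(x_{n-1}).
\end{equation}
Since $R+a\le1+\alpha_n$ and $x_n^p\le U(x_n)$, the lemma follows by iteration, with $K=U(0)$.
\end{proof}

\begin{lemma}\label{lower}
For all $p>0$ and $0<r<1$,
\[\frac1{2\pi}\int_0^{2\pi}|\re f(re^{i\theta})|^p\,d\theta\le\sum_{n=1}^{\infty}\frac{x_n^p}{P_{n-1}}.\]
\end{lemma}

\begin{proof}
The closure of $\Omega=f(r\mathbb{D})$ is a compact subset of $C$. Let $u$ be continuous on $\overline\Omega$, harmonic in $\Omega$, and equal to $|\re z|^p$ on $\partial\Omega$; that is, $u\circ f$ is the Poisson integral of $|\re f|^p$ in $r\mathbb{D}$. The quantity to be estimated is $u(0)$. For $n\ge0$, let $M_n$ be the maximum of $u$ on $\overline\Omega\cap\{\re z=x_n\}$, with $M_n=0$ if this set is empty, as it is for all large $n$.

Fix $n\ge1$, and let $\omega_n$ be the harmonic measure of the opening $\{x_n+it:|t|<1\}$ in $\{\re z<x_n\}$. Consider a boundary point of the bounded open set $\Omega_n=\Omega\cap\{\re z<x_n\}$. If its real part is $x_n$, then it lies in the opening, and there $u\le M_n$ and $\omega_n=1$. Otherwise it lies on $\partial\Omega$ and its real part is between $-x_1$ and $x_n$, and there $u\le x_n^p$. By the maximum principle,
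\[u\le x_n^p+M_n\omega_n\quad\text{on }\overline{\Omega_n}.\]
On the line $\re z=x_{n-1}$ we have $\omega_n\le1/\alpha_n$ by \eqref{hm}. Hence
\begin{equation}\label{rec}
M_{n-1}\le x_n^p+\frac{M_n}{\alpha_n},\qquad\text{that is,}\qquad\frac{M_{n-1}}{P_{n-1}}-\frac{M_n}{P_n}\le\frac{x_n^p}{P_{n-1}}.
\end{equation}
When we sum over $n\ge1$, the left side telescopes to $M_0$, and $u(0)\le M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{cond} reads $\log P_n/\log x_n\to+\infty$.

Assume that ${\rm h}(C)=+\infty$. As $\inf\alpha_j>1$, there is a $k>0$ such that $1+\alpha_j\le2\alpha_j\le\alpha_j^k$ for all $j$. For each $p>0$, Lemma \ref{upper} gives $x_n^p\le KP_n^{4k}$, and so $\liminf\log P_n/\log x_n\ge p/(4k)$. Since $p$ is arbitrary, \eqref{cond} holds.

Conversely, assume \eqref{cond} and let $p\in\{2,6,10,\dots\}$. For large $n$ we have $P_n\ge x_n^{p+3}$. Since $\alpha_n\le x_n$ and $x_n>n$, it follows that
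\[\frac{x_n^p}{P_{n-1}}=\frac{\alpha_nx_n^p}{P_n}\le\frac1{x_n^2}<\frac1{n^2}.\]
Thus the series in Lemma \ref{lower} converges, and $f\in H^p(\mathbb{D})$ by \eqref{riesz}. As $p$ can be arbitrarily large, ${\rm h}(C)=+\infty$.
\end{proof}

\section{Consequent results}\label{proofs}

The remaining two theorems come from small adjustments of the preceding section. In the first we use \eqref{riesz} for all $p>1$.

\begin{proof}[Proof of Theorem \ref{bounds}]
In \eqref{step} we have $a>1/2$, so $R+a\le(\sqrt5+1)a=\varphi\alpha_n$. Hence $f\in H^p(\mathbb{D})$ implies $x_n^p\le U(0)\prod_{j=1}^n(\varphi\alpha_j)^4$, which gives the upper bound.

For the lower bound, put $L=\liminf\log P_n/\log x_n$. Since $C$ lies in a half-plane, ${\rm h}(C)\ge1$ \cite[Theorem 3.2]{Dur}, so we may assume that $L>2$. Given $1<p<L-1$, choose $\varepsilon>0$ with $p+1+\varepsilon<L$. For large $n$,
\[\frac{x_n^p}{P_{n-1}}=\frac{\alpha_nx_n^p}{P_n}\le\frac{\alpha_n}{x_n^{1+\varepsilon}}\le\int_{x_{n-1}}^{x_n}\frac{dt}{t^{1+\varepsilon}}.\]
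So the series in Lemma \ref{lower} converges, and $f\in H^p(\mathbb{D})$ by \eqref{riesz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We may assume that $c\le1$. Let $f$ be a Riemann mapping onto $D$ with $f(0)=0$, let $\delta=\inf\alpha_n$, and put $Q_0=1$ and $Q_n=\prod_{j=1}^n(1+\alpha_j)$. Replacing $D$ by $-D$ and $f$ by $-f$ interchanges the two limits in \eqref{cond2}.

Suppose that ${\rm h}(D)=+\infty$. We repeat the proof of Lemma \ref{upper} with $R=\sqrt{a^2+c^2}$. The disk lies in $D$, and the factor in \eqref{step} becomes
\[\left(\frac{R+a}{c}\right)^4\le\left(1+\frac{\alpha_n}{c}\right)^4\le(1+\alpha_n)^{4/c}.\]
Thus for every $p>0$ there is a $K$ with $x_n^p\le KQ_n^{4/c}$ for all $n\ge1$, and the first limit in \eqref{cond2} is $+\infty$. By symmetry, so is the second.

Now suppose that \eqref{cond2} holds, and let $p\in\{2,6,10,\dots\}$. On $[\delta,+\infty)$ the function $\frac2\pi\arctan(c'/t)$ is bounded by a constant smaller than $1$ and is $O(1/t)$. Hence it is at most $(1+t)^{-\varepsilon}$ there, for some $\varepsilon\in(0,1)$. We repeat the proof of Lemma \ref{lower} with the boundary values $\max(\re z,0)^p$, which are at most $x_n^p$ on $\{\re z\le x_n\}$, and with $\omega_n$ the harmonic measure of $\{x_n+it:|t|<c'\}$. By \eqref{hm}, the recursion \eqref{rec} becomes $M_{n-1}\le x_n^p+(1+\alpha_n)^{-\varepsilon}M_n$. Therefore, for $0<r<1$,
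\[\frac1{2\pi}\int_0^{2\pi}\max\bigl(\re f(re^{i\theta}),0\bigr)^p\,d\theta\le\sum_{n=1}^\infty\frac{x_n^p}{Q_{n-1}^{\varepsilon}}\le\sum_{n=1}^\infty\frac{x_n^p(1+x_n)}{Q_n^{\varepsilon}}.\]
The last series converges, because $x_n\ge\delta n$ and $Q_n$ eventually exceeds any fixed power of $x_n$. The same reasoning applies to $-f$. Adding the two bounds and using \eqref{riesz}, we obtain $f\in H^p(\mathbb{D})$. Hence ${\rm h}(D)=+\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BouGross} M. Boudabra and G. Markowsky, \emph{Remarks on Gross' technique for obtaining a conformal Skorohod embedding of planar Brownian motion}, Electron. Commun. Probab. \textbf{25} (2020); arXiv:1907.06335.

\bibitem{Bou} M. Boudabra and G. Markowsky, \emph{On the finiteness of moments of the exit time of planar Brownian motion from comb domains}, Ann. Fenn. Math. \textbf{46} (2021), 527--536.

\bibitem{Bur} D. L. Burkholder, \emph{Exit times of Brownian motion, harmonic majorization, and Hardy spaces}, Adv. Math. \textbf{26} (1977), 182--205.

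\bibitem{Cal} A. P. Calder\'on, \emph{On theorems of M. Riesz and Zygmund}, Proc. Amer. Math. Soc. \textbf{1} (1950), 533--535.

\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York--London, 1970.

\bibitem{Ess} M. Ess\'en, \emph{On analytic functions which are in $H^p$ for some positive $p$}, Ark. Mat. \textbf{19} (1981), 43--51.

\bibitem{Han} L. J. Hansen, \emph{Hardy classes and ranges of functions}, Michigan Math. J. \textbf{17} (1970), 235--248.

\bibitem{Kar} C. Karafyllia, \emph{On the Hardy number of a domain in terms of harmonic measure and hyperbolic distance}, Ark. Mat. \textbf{58} (2020), 307--331.

\bibitem{KarComb} C. Karafyllia, \emph{On the Hardy number of comb domains}, Ann. Fenn. Math. \textbf{47} (2022), 587--601; arXiv:2101.10477.

\bibitem{KarRange} C. Karafyllia, \emph{The range of Hardy number on comb domains}, arXiv:2106.01783 (2021).

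\bibitem{KarBlow} C. Karafyllia, \emph{Hardy number and blow-down limits}, arXiv:2612.07107 (2026).

\bibitem{Kim} Y. C. Kim and T. Sugawa, \emph{Hardy spaces and unbounded quasidisks}, Ann. Acad. Sci. Fenn. Math. \textbf{36} (2011), 291--300.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\end{thebibliography}
\end{document}
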